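\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\partial}
\newcommand{\ub}{\overline{u}}
\newcommand{\wb}{\overline{w}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{Leray dissipation at infinite Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Large-eddy simulation (LES) resolves a turbulent flow only down to a filter-width $\Delta$. Most subgrid models remove the energy that reaches this scale with an eddy-viscosity. Regularization models instead alter the convective term and leave the energy balance intact. It is then unclear whether they can still dissipate energy as $Re\to\infty$ at fixed $\Delta$. Real turbulence is believed to do so, a property known as anomalous dissipation.

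Geurts and Holm \cite{gh} turned Leray's regularization \cite{leray} into a subgrid model, using a quadrature of the top-hat filter. Their mixing-layer simulations stayed robust up to infinite $Re$, but tended to dissipate too little. Later analysis has mostly concerned the Helmholtz filter, i.e., the Leray-$\alpha$ model \cite{chot}. Its mean dissipation obeys a bound of Doering--Foias type \cite{df,gibbon}, which does not decay with $Re$. The closest result to ours is due to Boutros and Titi \cite{bt}. They proved that inviscid Leray-$\alpha$ solutions in $L^3_tB^\theta_{3,\infty}$, $\theta>0$, conserve energy. By embedding this covers $L^3_tH^\sigma$ for $\sigma>1/2$. They did not treat the dissipative side. Non-conservative solutions are known for the different Euler-$\alpha$ model \cite{bn}, and anomalous dissipation is known for the forced Navier--Stokes equations \cite{bdl,bccds}. The latter examples mix a passive scalar. That mechanism is unavailable here, since the energy bounds the convecting velocity in $H^1$.

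We prove that the Leray model with the top-hat or the Helmholtz filter does exhibit anomalous dissipation, from fixed smooth data and under arbitrarily small forces. To our knowledge this is the first such result for the model. It is sharp in two respects. First, for both filters the critical regularity in the scale $L^3_tH^\sigma$ is exactly $\sigma=1/6$. Second, among Helmholtz-type filters of order $s\ge2$ the anomaly occurs exactly when $s<5/2$, the order known to be critical in the regularity theory \cite{bmr}. For $s>5/2$, and for the Gaussian and spectral cut-off filters, the mean dissipation is at most $C/\log Re$, and this rate is attained. As in \cite{bdl,bccds}, our forces depend on $Re$ and converge as $Re\to\infty$.

Section~\ref{basic} fixes the model and the filters. Section~\ref{arb} states the results and proves the upper bounds. A focusing mechanism is constructed in section~\ref{focus} and iterated in section~\ref{casc}. Long-time averages follow in section~\ref{long}, and section~\ref{concl} discusses the scope of the results.

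\section{Leray formulation and filters}
\label{basic}

On the box $(\mathbb R/2\pi\mathbb Z)^3$, with $\nu=1/Re$, the forced model is
\begin{equation}
\pr_tu+\ub\cdot\nabla u+\nabla p-\nu\nabla^2u=f,\qquad \dv u=0,\qquad \ub=Lu.
\label{model}
\end{equation}
The filter $L$ multiplies $\hat u(k)$ by a real, even, bounded symbol $m(k)$. We write $\|u\|^2=\sum|\hat u(k)|^2$, and $\mathbb P$ is the projection on solenoidal fields. The top-hat filter (with $0<\Delta<2\pi$) and the filter of order $s$ are
\[
m(k)=\prod_{i=1}^3\frac{\sin(k_i\Delta/2)}{k_i\Delta/2},\qquad m(k)=(1+\Delta^2|k|^2)^{-s/2}.
\]
The Helmholtz filter has $s=2$. All filters we use map $L^2$ into $L^\infty$. For $\nu>0$, smooth data and forces therefore give a unique global smooth solution, by Leray's argument.

We call the top-hat filter and the filters of order $2\le s<5/2$ \emph{rough}. We put $\gamma=1/2$ for the former and $\gamma=5/2-s$ for the latter. Direct summation gives
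\begin{equation}
\sum_{|k|\le K}|k|^2m(k)^2\le CK^{2\gamma},\qquad K\ge1.
\label{gamma}
\end{equation}
For the top-hat filter this uses $|m(k)|\le C\prod(1+|k_i|)^{-1}$. The energy dissipated up to time $T$, and the mean dissipation rate, are
\[
D(T)=\nu\int_0^T\|\nabla u\|^2\,dt,\qquad \varepsilon=\limsup_{T\to\infty}D(T)/T.
\]
The width $\Delta$ is fixed throughout, and constants may depend on the filter.

\section{Dissipation at arbitrary Reynolds number}
\label{arb}

\begin{theorem}\label{upper}
Let $\delta>0$ and $Re\ge2$. For a smooth solution of \eqref{model} put
\[
M_\sigma=\|u(0)\|_{H^\delta}^2+\int_0^T\big(\|u\|_{H^\sigma}^3+\|u\|^2+\|f\|_{H^\delta}\|u\|\big)\,dt.
\]
\begin{itemize}
\item[(a)] If $|m(k)|\le C(1+|k|)^{-s}$ with $s\ge5/2$, then $D(T)\le CM_0(\log Re)^{-\beta}$. Here $\beta=1$ for $s>5/2$ and $\beta=1/2$ for $s=5/2$.
\item[(b)] If $L$ is rough and $\sigma>\gamma/3$, then $D(T)\le CM_\sigma Re^{-c}$ for some $c>0$.
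\end{itemize}
The constants do not depend on $Re$, $T$, $u$ or $f$.
\end{theorem}

For data bounded in $H^\delta$ and forces bounded in $L^1_tH^\delta$, the energy balance bounds $M_0$ on finite time intervals. Part (a) then excludes anomalous dissipation. It includes the Stokes case $m=0$, so such forces cannot create an anomaly on their own. Our main result is the converse of both parts.

\begin{theorem}\label{main}
Let $L$ be rough and $0<\sigma<\gamma/3$. There is $\delta>0$ with the following property. For every $\eta>0$ there are a time $T\le\eta$, a smooth solenoidal $u_0$ with $|\,\|u_0\|-1|\le\eta$, and smooth forces $f^\nu$ for all small $\nu$, such that the solutions $u^\nu$ starting from $u_0$ satisfy:
\begin{itemize}
\item[(i)] $f^\nu$ has norm at most $\eta$ in $L^1(0,\infty;H^\delta)$, and converges there to a force $f$;
\item[(ii)] $u^\nu$ is bounded in $L^\infty(0,\infty;L^2)\cap L^3(0,\infty;H^\sigma)$;
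\item[(iii)] as $\nu\to0$, $D(t)\to0$ for $t<T$ and $D(t)\to\frac12$ for $t>T$;
\item[(iv)] $u^\nu$ converges in $L^2_{t,x}$ to a weak solution $u$ of \eqref{model} with $\nu=0$. It is smooth for $t<T$, has $\|u(t)\|\to1$ as $t\uparrow T$, and vanishes for $t>T$.
\end{itemize}
If $\sigma$ is small enough, (i) also holds in $L^\infty(0,\infty;H^\delta)$.
\end{theorem}

Thus all the kinetic energy is lost at one instant, without any eddy-viscosity. For long-time averages, call a family of solutions \emph{admissible} if $\sup_t\|u\|$ and the time average of $\|f\|_{H^\delta}$ are bounded independently of $Re$, for some $\delta>0$.

\begin{corollary}\label{cor}
For the filters of Theorem~\ref{upper}(a), admissible families have $\varepsilon\le C(\log Re)^{-\beta}$. If $s>5/2$ and $m(e_1)m(e_2)\ne0$, some admissible family has $\varepsilon\ge c/\log Re$ for large $Re$. For each rough filter, some admissible family of time-periodic solutions has $\varepsilon\ge1/7$ for large $Re$.
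\end{corollary}

\begin{proof}[Proof of Theorem~\ref{upper}]
We use a weighted energy. Logarithmic weights are familiar from scalar mixing \cite{leger}, and the dyadic count in (b) is a flux estimate of the kind in \cite{ccfs}. Let $\varphi(K)\le C(1+K)^\delta$ be positive and increasing. Testing \eqref{model} with $\varphi(|k|)\hat u(k)$ gives
\begin{equation}
\frac12\frac d{dt}\sum\varphi|\hat u|^2+\nu\sum\varphi|k|^2|\hat u|^2\le|\mathcal N|+C\|f\|_{H^\delta}\|u\|,
\label{weighted}
\end{equation}
where $\mathcal N$ comes from the convective term. Put $q=k-l$. The matrix $il\cdot m(q)\hat u(q)$, indexed by $(k,l)$, is anti-Hermitian, and $l\cdot\hat u(q)=k\cdot\hat u(q)$. Symmetrizing in $k,l$ yields
\[
|\mathcal N|\le\frac12\sum_{k,l}\omega\,|m(q)\hat u(q)|\,|\hat u(k)|\,|\hat u(l)|,\qquad
\omega=\big|\varphi(|k|)-\varphi(|l|)\big|\min(|k|,|l|).
\]
Splitting the spectrum at $|k|=\nu^{-1/4}$ gives
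\[
\nu\|\nabla u\|^2\le\nu^{1/2}\|u\|^2+\varphi(\nu^{-1/4})^{-1}\,\nu\sum\varphi|k|^2|\hat u|^2.
\]
Both claims follow by integrating \eqref{weighted}, once $\mathcal N$ is bounded for a suitable $\varphi$.

(a) Take $\varphi=\log^\beta(e+K)$. The Schur test and the Cauchy--Schwarz inequality give
\[
|\mathcal N|\le\tfrac12\|u\|^3\sup_k\Big(\sum_l\omega^2m(q)^2\Big)^{1/2}.
\]
Since $K\varphi'\le1$, we have $\omega\le|q|$, and the supremum is finite for $s>5/2$. Let $s=5/2$. For $|q|\le|k|/2$ we have $\omega^2\le C|q|^2/\log(e+|k|)$, while $\sum_{0<|q|\le|k|/2}|q|^{-3}\le C\log(e+|k|)$. For $|q|>|k|/2$ we have $\omega\le|k|\log(e+|q|/|k|)$, and $\sum_{|q|>|k|/2}\omega^2|q|^{-5}\le C$. In both cases $|\mathcal N|\le C\|u\|^3$.

(b) We may assume $\sigma<\gamma$. Take $\varphi=(1+K)^\theta$ with $0<\theta<\min(\delta,3\sigma-\gamma,1)$. Restrict $q,k,l$ to dyadic shells of radii $Q,K_1,K_2$. Let $K_+$ be the largest and $K_-$ the smallest of these; the two largest are comparable. Then $\omega\le CK_+^\theta K_-$. By \eqref{gamma}, the sum of $|m\hat u|$ over the shell $Q$ is at most $CQ^{\gamma-1-\sigma}\|u\|_{H^\sigma}$. By Young's inequality the triple contributes at most
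\[
CK_+^\theta K_-\,Q^{\gamma-1}(QK_1K_2)^{-\sigma}\|u\|_{H^\sigma}^3\le CK_+^{\theta+\gamma-3\sigma}\|u\|_{H^\sigma}^3.
\]
The last step holds both for $Q=K_-$ and for $Q\sim K_+$. There are $O(\log 2K_+)$ triples for each $K_+$, so $|\mathcal N|\le C\|u\|_{H^\sigma}^3$.
\end{proof}

\section{Wave focusing by shear layers}
\label{focus}

We first regard $u$ as a passive solenoidal field with pressure. Kumar and Weber \cite{kw} observed numerically that such fields can concentrate. Our mechanism rests on the fact that a fast rigid rotation acts on $u$ as a Coriolis force. A helical wave packet then moves with a group velocity, which need not preserve volume. Shears bend the wave fronts and the rotation focuses them. The expansion is the classical short-wave method of \cite{lh}.

For a phase $S(x_1,x_2,t)$ write $\xi=\nabla S$, $n=\xi/|\xi|$ and $n^\perp=e_3\times n$. Given a velocity $b$ and a rate $\Omega(t)$, the eikonal equation and the group velocity will be
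\begin{equation}
\pr_tS+b\cdot\nabla S=\Omega n_1,\qquad c=b+\Omega\,\frac{n_2}{|\xi|}\,n^\perp.
\label{eik}
\end{equation}
Let $X(y,t)$ be the flow of $c$, and let $B$ be the closed unit ball.

\begin{lemma}\label{geom}
For each $R>1$ there are smooth $b$ and $\Omega$ on $0\le t\le1$, and a smooth solution $S$ of \eqref{eik} near $X(B,t)$ with $\xi\ne0$, such that
\[
S(x,0)=x_1,\qquad S(x,1)=2Rx_1+{\rm const},\qquad X(y,1)=R^{-1}Oy
\]
for a rotation $O$. The time interval consists of finitely many steps, and $b,\Omega$ vanish near the ends of each. In a \emph{shear step}, $\Omega=0$ and $b=V(x_j,t)e_i$ with $i\ne j$. In a \emph{rotation step}, $b=0$, $n_1>0$ and $\int\Omega\,dt\in2\pi\mathbb Z$.
\end{lemma}

\begin{proof}
Put $H(P)=(1+P^2)^{-1/2}$, $P_*=1/\sqrt2$ and $\mu=R^{-3}$. Then $H'(0)=H''(P_*)=0$, $H''(0)=-1$ and $H'(P_*)\ne0$. We begin with phases $S=x_1+g(x_2,t)$, of slope $P=\pr_2g$.

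The shear $b=-\pr_tg\,e_1$ changes $g$ into any other smooth profile. It preserves $S$, $x_2$ and $x_3$ along trajectories. In a rotation step \eqref{eik} reads $\pr_tg=\Omega H(P)$. Its characteristics are the trajectories of $c$, on which
\[
\dot P=0,\qquad \dot x_2=-\Omega H'(P),\qquad \dot S=\Omega H(P),\qquad \dot x_3=0.
\]
They define a smooth solution as long as $\pr x_2/\pr y_2>0$.

For large $\kappa\in2\pi\mathbb N$, define $P_1(y_2)$ near $0$ and $P_2(y_2)$ near $P_*$, for $|y_2|\le2$, by
\begin{equation}
\begin{aligned}
H(P_1)-H(P_2)&=H(0)-H(P_*)+\sqrt3\,y_2/\kappa,\\
H'(P_1)-H'(P_2)&=-H'(P_*)+(1-\mu)\,y_2/\kappa.
\end{aligned}
\label{slopes}
\end{equation}
The inverse function theorem applies, since the Jacobian at $(0,P_*)$ is $-H'(P_*)$. It shows that $P_1$, $P_2-P_*$, $P_1'$ and $P_2'$ are $O(1/\kappa)$. Differentiating the second equation then gives $\kappa H''(P_1)P_1'=1-\mu+O(1/\kappa)$.

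Now perform five steps:
\begin{enumerate}
\item shear so that the trajectory with label $y$ has slope $P_1(y_2)$;
\item rotate with $\Omega\ge0$ and $\int\Omega\,dt=\kappa$;
\item shear so that this trajectory has slope $P_2(y_2)$;
\item rotate with $\Omega\le0$ and $\int\Omega\,dt=-\kappa$;
\item shear back to $S=x_1$.
\end{enumerate}
The derivative $\pr x_2/\pr y_2$ is $1$ initially, $\mu+O(1/\kappa)$ after step 2, and $\mu$ after step 4. Within a rotation step it is affine in $\int\Omega\,dt$, so it stays positive for large $\kappa$. Since $S=x_1$ at the start and the end, \eqref{slopes} shows that $y$ has moved to
\[
Zy+{\rm const},\qquad Zy=(y_1+\sqrt3\,y_2,\ \mu y_2,\ y_3).
\]
Two shear steps with spatially constant $V$ remove the constant.

Let $O$ be the rotation about $e_3$ that takes $Z^Te_1=(1,\sqrt3,0)$ to $2e_1$, and put $Y=R^{-1}OZ^{-1}$. Then $\det Y=1$ and $Y^{-T}e_1=2Re_1$. We have $Y={\rm diag}(1,R,R^{-1})\,Y'$, where $Y'$ acts in the $(x_1,x_2)$-plane and has determinant $1$. Thus $Y'$ is a product of elementary shears of that plane, and the diagonal factor is a product of elementary shears of the $(x_2,x_3)$-plane. Realize each by a shear step with $V$ linear in $x_j$. The first group keeps $S$ independent of $x_3$ and ends with $S=2Rx_1+{\rm const}$. The second group leaves $S$ unchanged. The final position is $YZy=R^{-1}Oy$.
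\end{proof}

Define the plane helical packet
\[
W_\lambda[a]=\lambda^{-1}\curl\Big(a(x)\,\frac{e_2+ie_3}{\sqrt2}\,e^{i\lambda x_1}\Big),
\]
and put $\Gamma(y)=\int_0^1|\xi(X(y,t),t)|^2dt$. The next lemma shrinks this packet by the factor $R$ and doubles its number of wavelengths.

\begin{lemma}\label{wkb}
Let $a_0$ range over a bounded set of smooth complex functions supported in $B$. Let $\lambda\in\mathbb N$ and $0\le\zeta\le1$. There are a solenoidal field $w$ and a pressure $\pi$, supported in a fixed ball $B_\rho$ and depending smoothly on $\zeta$ and $a_0$, such that
\begin{equation}
\pr_tw+(b+\lambda\Omega\,e_1\times x)\cdot\nabla w+\nabla\pi-\zeta\lambda^{-2}\nabla^2w=r,\qquad \lambda|r|+|\nabla r|\le C.
\label{passive}
\end{equation}
Near $t=0$ and near $t=1$, respectively,
\[
w=e^{-\zeta t}W_\lambda[a_0],\qquad w=e^{-4R^2\zeta(t-1)}R^{3/2}\,W_{2\lambda}[a_1](Rx),
\]
where $a_1(Oy)=e^{i\vartheta}e^{-\zeta\Gamma(y)}a_0(y)$ and $\vartheta$ is a real constant. At each time $w=Ae^{i\lambda\Sigma}$, where $\Sigma$ is real and $A,\Sigma$ are uniformly bounded in every spatial $C^j$ norm. On the support of $A$, $|\nabla\Sigma|$ is bounded below and $|A\cdot\nabla\Sigma|\le C/\lambda$.
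\end{lemma}

\begin{proof}
Let $\mathcal R(t)$ be the rotation about $e_1$ by the angle $\lambda\int_0^t\Omega$. It is the identity outside the rotation steps. Writing $w=\mathcal R\tilde w(\mathcal R^{-1}x,t)$ replaces $\lambda\Omega(e_1\times x)\cdot\nabla w$ by $\lambda\Omega\,e_1\times\tilde w$.

Put $h=(n^\perp+ie_3)/\sqrt2$, with complex conjugate $h^*$. Then $i\xi\times h=|\xi|h$, $h\cdot h=0$ and $h\cdot h^*=1$. With scalars $a,d,\pi_0,\pi_1$ to be chosen, set
\[
\tilde w=\lambda^{-1}\curl\Big(\frac{ah+\lambda^{-1}dh^*}{|\xi|}\,e^{i\lambda S}\Big)=(ah+\lambda^{-1}A_1+\lambda^{-2}A_2)e^{i\lambda S},
\]
and $\tilde\pi=(\pi_0+\lambda^{-1}\pi_1)e^{i\lambda S}$. Here $A_1=\curl(ah/|\xi|)-dh^*$. From $\dv\tilde w=0$ we get $n\cdot A_1=i\dv(ah)/|\xi|$.

Let $\mathcal D=\pr_t+b\cdot\nabla$ and $\mathcal MA=i\Omega n_1A+\Omega e_1\times A$. By \eqref{eik}, the terms of order $\lambda$ and of order $1$ in the equation vanish if
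\begin{align}
a\mathcal Mh+i\xi\pi_0&=0,\label{o1}\\
\mathcal D(ah)+\zeta|\xi|^2ah+\mathcal MA_1+\nabla\pi_0+i\xi\pi_1&=0.\label{o0}
\end{align}
With $z=\Omega n_2/(\sqrt2|\xi|)$, direct computation gives
\[
\mathcal Mh=-iz\xi,\qquad \mathcal Mh^*=2i\Omega n_1h^*+iz\xi,\qquad \mathcal Mn=i\Omega n_1n-iz|\xi|(h-h^*).
\]
Hence $\pi_0=za$ solves \eqref{o1}. The $n$-component of \eqref{o0} determines $\pi_1$. Since $\mathcal Dh$ is parallel to $n$, the other two components are
\begin{align}
\mathcal Da+\zeta|\xi|^2a+z\dv(ah)+h^*\cdot\nabla(za)&=0,\label{hp}\\
2i\Omega n_1\,h\cdot A_1-z\dv(ah)+h\cdot\nabla(za)&=0.\label{hm}
\end{align}

Every term of \eqref{hm} contains the factor $\Omega(t)$, and $n_1>0$ in the rotation steps. There we cancel $\Omega$ and solve for $d$. We then multiply $d$ by a time cut-off that equals $1$ on the support of $\Omega$ and vanishes outside the interior of these steps.

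Since $z$ and $n$ do not depend on $x_3$, equation \eqref{hp} is
\[
\pr_ta+c\cdot\nabla a+\tfrac12(\dv c)\,a+\zeta|\xi|^2a=0.
\]
We solve it along $X$ with $a(\cdot,0)=a_0$. The Jacobian of $X(\cdot,1)$ is $R^{-3}$, so $a(R^{-1}Oy,1)=R^{3/2}e^{-\zeta\Gamma(y)}a_0(y)$. Near $t=0$ and $t=1$ we have $c=0$ and $d=0$, and $|\xi|$ equals $1$ and $2R$ respectively. This gives the stated end values, with $\vartheta$ coming from the constant in $S(x,1)$.

The uncancelled terms are $\lambda^{-1}e^{i\lambda S}$ times a field bounded in every $C^j$. Rotating back gives \eqref{passive}, with $\Sigma=S\circ\mathcal R^{-1}$. The bound on $A\cdot\nabla\Sigma$ follows from $h\cdot\xi=0$.
\end{proof}

\section{Cascade at infinite Reynolds number}
\label{casc}

We now prove Theorem~\ref{main}. As in \cite{bdl}, we join rescaled copies of one cycle and define the force as the residual. The velocity is $u=w+u^c$. The packet $w$ carries the energy, while the weak field $u^c$ has a filtered velocity $v=Lu^c$ that steers the packet. Two estimates are needed: $w$ must act weakly on itself, and $u^c$ must be cheap to sustain.

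\subsection{Scales}

Define
\[
(\alpha,\alpha')=\begin{cases}(2,3)&\text{for the top-hat filter},\\ (3/2,2)&\text{for } s=2,\\ (2,s)&\text{for } 2<s<5/2,\end{cases}
\qquad \theta=\frac{\alpha'-\alpha}2\in\Big(0,\frac12\Big].
\]
Fix $R$ with
\begin{equation}
R^{\gamma-3\sigma}>2^{3\sigma+\alpha+\theta}.
\label{R}
\end{equation}
For $j\ge j_0$, with $j_0$ large, put
\[
\lambda_j=2^j,\quad \ell_j=R^{-j},\quad k_j=\lambda_j/\ell_j,\quad \tau_j=\ell_j^\gamma\lambda_j^{\alpha+\theta},\quad \zeta_j=\nu k_j^2\tau_j.
\]
By \eqref{R} the $\tau_j$ decay geometrically, and $\lambda_j^4\ell_j\le1$. Also $4\le\zeta_{j+1}/\zeta_j\le4R^2$. Let $t_{j_0}=0$, $t_{j+1}=t_j+\tau_j$ and $T=\lim t_j$. For small $\nu>0$, let $J>j_0$ be the first index with $\zeta_J>1$. For $\nu=0$ put $J=\infty$. Below, $\lesssim$ hides constants independent of $j$, $j_0$ and $\nu$. Within a stage we omit the index $j$ and write $y=x/\ell$.

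Take a real radial $a_*\in C_c^\infty$ supported in $B$, with $\int a_*^2=2(2\pi)^3$. On $[t_j,t_{j+1}]$, $j<J$, let $w$ be $\ell^{-3/2}$ times the real part of the field in Lemma~\ref{wkb}, evaluated at $(y,(t-t_j)/\tau)$. We use the parameters $\lambda_j,\zeta_j$. The first amplitude is $a_*$, and each later one is the output of the preceding stage. Up to a constant phase, the amplitude at time $t_j$ is
\[
a_*(y)\exp\Big(-\sum_{j_0\le i<j}\zeta_i\,\Gamma(O^{i-j}y)\Big).
\]
Since $\sum_{i<J}\zeta_i\le2$, these amplitudes form a bounded set, as the lemma requires. For $t\ge t_J$ put
\[
w(t)=e^{-\nu k_J^2(t-t_J)}w(t_J),\qquad u^c=0.
\]
Near each $t_j$ the definitions on both sides equal $e^{-\nu k_j^2(t-t_j)}w(t_j)$. Hence $w$ is smooth.

\subsection{Self-interaction of the packet}

We claim that
\begin{equation}
\ell^{-1}\|\wb\|_\infty+\|\wb\cdot\nabla w\|\lesssim\ell^{-\gamma}\lambda^{-\alpha'}=\lambda^{-\theta}/\tau.
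\label{self}
\end{equation}
For the top-hat filter, $\|\wb\|_\infty\lesssim\|w\|_{L^1}\lesssim\ell^{3/2}$ and $\|\nabla w\|\lesssim\lambda/\ell$. The left side is thus $\lesssim\lambda\ell^{1/2}\le\ell^{-1/2}\lambda^{-3}$.

For the filter of order $s$, let $\Xi(x)=(\nabla\Sigma)(y)$. Cut it off outside the packet, so that it is bounded with Lipschitz constant $\lesssim1/\ell$. Lemma~\ref{wkb} gives
\[
|w|\lesssim\ell^{-3/2},\qquad |\Xi\cdot w|\lesssim\ell^{-3/2}/\lambda,\qquad
|\wb\cdot\nabla w|\lesssim\ell^{-3/2}\big(k|\Xi\cdot\wb|+|\wb|/\ell\big).
\]
Split $m$ smoothly at a small fixed multiple of $k$. In the low-frequency part the phase has no stationary point. Repeated integration by parts shows that each of its Fourier coefficients is $O(\lambda^{-N})$ for every $N$. Their number, and $1/\ell$, are bounded by fixed powers of $\lambda$, so this part is negligible.

The high-frequency part is convolution on $\mathbb R^3$ with a kernel $\mathcal K$. Since $m$ is a symbol of order $-s$, summing its dyadic pieces gives $\int|\mathcal K|\lesssim k^{-s}$ and $\int|x||\mathcal K|\lesssim k^{-s-1}$. Hence $|\wb|\lesssim\ell^{-3/2}k^{-s}$, and
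\[
|\Xi\cdot(\mathcal K*w)|\le|\mathcal K*(\Xi\cdot w)|+C\ell^{-1}k^{-s-1}\|w\|_\infty\lesssim\ell^{-3/2}k^{-s}/\lambda.
\]
The packet occupies a volume $\lesssim\ell^3$. The left side of \eqref{self} is therefore $\lesssim\ell^{-5/2}k^{-s}=\ell^{-\gamma}\lambda^{-s}$, as claimed.

\subsection{The steering field}

For $j<J$ we construct a smooth solenoidal $u^c$, independent of $\nu$ and vanishing near the ends of each step, such that
\begin{equation}
v=Lu^c=\frac\ell\tau\,(b+\lambda\Omega\,e_1\times y)\qquad\text{for } |y|\le\rho,
\label{steer}
\end{equation}
and
\begin{equation}
\sum_{i=0}^2\ell^i\|\nabla^iu^c\|+\tau\|\pr_tu^c\|+\tau\|\mathbb P(v\cdot\nabla u^c)\|\lesssim\frac{\lambda^\alpha\ell^\gamma}\tau=\lambda^{-\theta}.
\label{cost}
\end{equation}
Let $\chi$ be a smooth, even, compactly supported function equal to $1$ on $[-\rho,\rho]$.

\emph{Top-hat filter.} Since $e_1\times y=y_2e_3-y_3e_2$, the right side of \eqref{steer} is a sum of at most two shears $F(x_l,t)e_i$ with $i\ne l$. Multiply each profile by $\chi(x_l/\ell)$, and call the result $F$ again. For each shear take the thin layer $\Delta\,F'(x_l-\Delta/2,t)\,e_i$, and let $u^c$ be the sum of these layers. The filter of such a layer is exactly
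\[
\big(F(x_l,t)-F(x_l-\Delta,t)\big)e_i.
\]
The second term vanishes on the packet for small $\ell$, which gives \eqref{steer}. The layers have amplitude $\lesssim\lambda/\tau$ and thickness $\lesssim\ell$, so $\|u^c\|\lesssim\lambda\ell^{1/2}/\tau$. Each space derivative costs $1/\ell$ and a time derivative costs $1/\tau$. Together with $|v|\lesssim\lambda\ell/\tau$, this proves \eqref{cost} with $\alpha=2$.

\emph{Order $2<s<5/2$.} Write $b+\lambda\Omega e_1\times y=\curl_y\Psi$. Put $v=(\ell/\tau)\curl_y(\chi(|y|)\Psi)$ and $u^c=L^{-1}v$. Then
\[
\|\nabla^iu^c\|\lesssim\|v\|_{H^{s+i}}\lesssim\lambda\ell^{\gamma-i}/\tau,\qquad |v|\lesssim\lambda\ell/\tau,
\]
and \eqref{cost} follows with $\alpha=2$.

\emph{Helmholtz filter.} In shear steps the preceding construction contains no factor $\lambda$, so it satisfies \eqref{cost}. In rotation steps we use a long column, which is nearly steady. In cylindrical coordinates $(y_1,\varrho,\phi)$ about $e_1$, let $\psi=\chi(y_1/\lambda)$, $F=\varrho\chi(\varrho)$ and $v=(\lambda\ell\Omega/\tau)\,\psi Fe_\phi$. Then
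\[
u^c=(1-\Delta^2\nabla^2)v=\frac{\lambda\Omega}{\ell\tau}\big(\psi F_1(\varrho)+O(\lambda^{-2})\big)e_\phi,\qquad F_1e_\phi=(\ell^2-\Delta^2\nabla_y^2)(Fe_\phi).
\]
The column has volume $\lesssim\lambda\ell^3$, so $\|u^c\|\lesssim\lambda^{3/2}\ell^{1/2}/\tau$. Derivatives cost the same as before. Both fields are pure swirls, and therefore
\[
v\cdot\nabla u^c=-\frac{\lambda^2\Omega^2}{\ell\tau^2}\big(\psi^2\chi F_1+O(\lambda^{-2})\big)e_\varrho.
\]
With the compactly supported function $\Phi(\varrho)=-\int_\varrho^\infty\chi F_1$ we have
\[
\psi^2\chi F_1e_\varrho=\nabla_y(\psi^2\Phi)+O(\lambda^{-1}).
\]
The projection removes the gradient. Hence $\|\mathbb P(v\cdot\nabla u^c)\|\lesssim\lambda^{3/2}\ell^{1/2}/\tau^2$, which is \eqref{cost} with $\alpha=3/2$.

\subsection{Force and dissipation}

Let $u^\nu=w+u^c$, and let $f^\nu$ be the projection of its residual in \eqref{model}. The datum $u_0=u^\nu(0)$ does not depend on $\nu$. By \eqref{passive} and \eqref{steer}, for $j<J$,
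\[
f^\nu=\mathbb P\big(\tau^{-1}\ell^{-3/2}\re r+\wb\cdot\nabla w+\wb\cdot\nabla u^c+\pr_tu^c-\nu\nabla^2u^c+v\cdot\nabla u^c\big).
\]
The first term has norm $\lesssim1/(\lambda\tau)$. For the others we use \eqref{self}, \eqref{cost} and $\nu/\ell^2=\zeta/(\lambda^2\tau)\le1/\tau$. This gives $\|f^\nu\|\lesssim\lambda^{-\theta}/\tau$. Each term is also bounded in $H^1$ by a fixed power of $\lambda$. By interpolation there is $\delta>0$, independent of $j_0$, such that
\begin{equation}
\|f^\nu(t)\|_{H^\delta}\lesssim\lambda_j^{-\theta/2}/\tau_j,\qquad t_j\le t\le t_{j+1}.
\label{force}
\end{equation}
For $t\ge t_J$ we have $f^\nu=\mathbb P(\wb\cdot\nabla w-\nu(k_J^2+\nabla^2)w)$. The phase is plane, so $(k_J^2+\nabla^2)w$ has relative size $k_J^2/\lambda_J$. Since $1<\zeta_J\le4R^2$, the bound \eqref{force} holds there with $j=J$ and an extra factor $e^{-(t-t_J)/\tau_J}$.

Thus stage $j$, including the last, contributes $\lesssim\lambda_j^{-\theta/2}$ to the $L^1_tH^\delta$ norm. The total, and $T$, are at most $\eta$ for large $j_0$. On each fixed interval $[0,t_j]$, the fields $u^\nu$ and $f^\nu$ converge smoothly as $\nu\to0$ to the fields $u,f$ constructed with $\nu=0$. We extend $u$ and $f$ by zero for $t\ge T$. The tails are uniformly small, so (i) follows.

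If $\sigma$ is small, we can choose $R$ satisfying both \eqref{R} and $R^\gamma\le2^{\alpha+5\theta/4}$. Then $\tau_j\ge\lambda_j^{-\theta/4}$, and the right side of \eqref{force} is at most $\lambda_j^{-\theta/4}$. This gives (i) in $L^\infty_tH^\delta$.

On stage $j$ we have $\|u^\nu\|\lesssim1$ and $\|u^\nu\|_{H^\sigma}\lesssim k_j^\sigma$, again with the exponential factor on the last stage. By \eqref{R},
\[
\sum_jk_j^{3\sigma}\tau_j=\sum_j\ell_j^{\gamma-3\sigma}\lambda_j^{3\sigma+\alpha+\theta}<\infty,
\]
which proves (ii). These bounds also give $u^\nu\to u$ in $L^2_{t,x}$, so $u$ is a weak solution.

The normalization of $a_*$ gives $\|u(t_j)\|=1+O(1/\lambda_j)$. In particular $|\,\|u_0\|-1|\le\eta$ for large $j_0$. The inviscid energy balance on $[0,t]$, $t<T$, now yields
\[
\lim_{t\uparrow T}\tfrac12\|u(t)\|^2=\tfrac12\|u_0\|^2+\int_0^T(f,u)\,dt=\tfrac12,
\]
and (iv) follows. For $t<T$, smooth convergence gives $D(t)\to0$. For $t>T$ we have $\|u^\nu(t)\|\lesssim e^{-(t-T)/\tau_J}\to0$. Therefore
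\[
D(t)=\tfrac12\|u_0\|^2-\tfrac12\|u^\nu(t)\|^2+\int_0^t(f^\nu,u^\nu)\,dt'\ \longrightarrow\ \tfrac12.
\]
This proves (iii) and completes the proof of Theorem~\ref{main}. \qed

\section{Long-time averages}
\label{long}

We prove Corollary~\ref{cor}. Its upper bound is Theorem~\ref{upper}(a) divided by $T$.

For a rough filter we repeat the cascade periodically, as was done for the Navier--Stokes equations in \cite{ches}. Apply Theorem~\ref{main} with small $\sigma$ and $\eta<1$. On $[-1,0]$ extend $u^\nu$ by $e^{-\nu k_{j_0}^2t}u_0$ times a cut-off that rises from $0$ to $1$. On $[1,2]$ multiply $u^\nu$ by a cut-off that falls to $0$. The first modification needs a force that is smooth uniformly in $\nu$. In the second, every Sobolev norm is at most a power of $\lambda_J$ times $e^{-(1-T)/\tau_J}$, which tends to $0$. The extension with period $3$ is admissible and has $\varepsilon\ge1/6-o(1)$.

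For the logarithmic lower bound we use Theorem 1.1 of Cooperman, Iyer and Son \cite{cis} and its corollary for Pierrehumbert's flow. This flow $b$ alternates, on unit time intervals, between sinusoidal shears along $e_1$ and $e_2$ with independent uniform phases. For small $\nu$, mean-zero solutions of $\pr_t\phi+b\cdot\nabla\phi=\nu\nabla^2\phi$ on the two-torus satisfy
\[
\|\phi(t)\|_{L^\infty}\le C_\nu\,\nu^{-2}e^{-ct}\|\phi(0)\|_{L^1},
\]
where $c>0$ is independent of $\nu$ and the random constant $C_\nu$ has expectation bounded uniformly in $\nu$. Some realization therefore contracts mean-zero data in $L^2$ by a factor $1/8$ within a time $C\log Re$.

Multiply $b$ by a smooth time cut-off that vanishes near the switching times and rises and falls once per unit interval. For fixed $\nu$, the solution operator is norm-continuous in $b\in L^2_tL^\infty_x$, by the energy estimate. We can thus keep a contraction factor $1/4$. Precede this mixing period by a unit interval with $b=0$, during which a bounded source proportional to $\sin x_1$ adds to $\phi$ a function of norm between $2$ and $3$. Start from $\phi=0$ and repeat.

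The field $u=L^{-1}b+\phi(x_1,x_2,t)e_3$ solves \eqref{model}. Its horizontal force is $(\pr_t+\nu)L^{-1}b$, and its vertical force is the source. By induction, $1\le\|\phi\|\le4$ before each mixing period and $\|\phi\|\le1$ after it. The family is admissible, and each period dissipates at least $15/32$. Hence $\varepsilon\ge c/\log Re$. \qed

\section{Concluding remarks}
\label{concl}

The filter decides whether the Leray model can dissipate at infinite $Re$. For filters of order at least $5/2$, the dissipation of admissible flows vanishes in the limit. This is an unconditional form of the deficit reported in \cite{gh}. With the top-hat and Helmholtz filters, the model can transfer all its energy to arbitrarily small scales in finite time and lose it there. The critical exponent $\gamma/3$ equals $1/6$ for both.

Our forces depend on $Re$, and their limit is only shown to have a small positive Sobolev regularity. The same class of forces produces no anomaly for smoother filters. We have not settled the unforced case, the case of one fixed smooth force, or the endpoint $\sigma=\gamma/3$. The three-point quadrature used in \cite{gh} has a symbol that does not decay, and is not covered. The flows of Theorem~\ref{main} are specially constructed, so they say nothing about typical mixing layers.

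\begin{thebibliography}{99}
\bibitem{gh} B.J. Geurts, D.D. Holm. Leray simulation of turbulent shear layers. arXiv:nlin/0202062, 2002.
\bibitem{leray} J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. {\it Acta Math.} 63: 193--248, 1934.
\bibitem{chot} A. Cheskidov, D.D. Holm, E. Olson, E.S. Titi. On a Leray-$\alpha$ model of turbulence. {\it Proc. R. Soc. A} 461: 629--649, 2005.
\bibitem{df} C.R. Doering, C. Foias. Energy dissipation in body-forced turbulence. {\it J. Fluid Mech.} 467: 289--306, 2002.
\bibitem{gibbon} J.D. Gibbon, D.D. Holm. Estimates for the LANS-$\alpha$, Leray-$\alpha$ and Bardina models in terms of a Navier--Stokes Reynolds number. {\it Indiana Univ. Math. J.} 57: 2761--2773, 2008.
\bibitem{bt} D.W. Boutros, E.S. Titi. Onsager's conjecture for subgrid scale $\alpha$-models of turbulence. arXiv:2207.03416, 2022.
\bibitem{bn} R. Beekie, M. Novack. Non-conservative solutions of the Euler-$\alpha$ equations. arXiv:2111.01027, 2021.
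\bibitem{bdl} E. Bru\`e, C. De Lellis. Anomalous dissipation for the forced 3D Navier--Stokes equations. arXiv:2207.06301, 2022.
\bibitem{bccds} E. Bru\`e, M. Colombo, G. Crippa, C. De Lellis, M. Sorella. Onsager critical solutions of the forced Navier--Stokes equations. arXiv:2212.08413, 2022.
\bibitem{bmr} D. Barbato, F. Morandin, M. Romito. Global regularity for a slightly supercritical hyperdissipative Navier--Stokes system. arXiv:1407.6734, 2014.
\bibitem{leger} F. L\'eger. A new approach to bounds on mixing. {\it Math. Models Methods Appl. Sci.} 28: 829--849, 2018.
\bibitem{ccfs} A. Cheskidov, P. Constantin, S. Friedlander, R. Shvydkoy. Energy conservation and Onsager's conjecture for the Euler equations. {\it Nonlinearity} 21: 1233--1252, 2008.
\bibitem{kw} A. Kumar, F. Weber. Mixing and small-scale formation in a passive divergence-free vector field. arXiv:2605.12883, 2026.
\bibitem{lh} A. Lifschitz, E. Hameiri. Local stability conditions in fluid dynamics. {\it Phys. Fluids A} 3: 2644--2651, 1991.
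\bibitem{ches} A. Cheskidov. Dissipation anomaly and anomalous dissipation in incompressible fluid flows. arXiv:2311.04182, 2023.
\bibitem{cis} W. Cooperman, G. Iyer, S. Son. A Harris theorem for enhanced dissipation, and an example of Pierrehumbert. arXiv:2403.19858, 2024.
\end{thebibliography}

\end{document}
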